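# A Short Proof of the Kang–Nakamura Theorem on Quadratic Nonlinearities in the Conductivity Equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof that, in dimensions $n\ge3$, the Dirichlet-to-Neumann map of a quasilinear conductivity equation determines its linear and quadratic parts. The quadratic part is recovered from two successive limits of the standard complex geometrical optics solutions, using only their $L^2$ estimates. Real-valued boundary data suffice.

## 1 Introduction

Throughout, $\Omega\subset\mathbf R^n$, $n\ge2$, is a bounded domain of class $C^2$ with outer unit normal $\nu$, and $n<p<\infty$. We study the problem

$$\nabla\cdot C(x,\nabla u)=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=f,\tag{1.1}$$

where

$$C(x,q)=\gamma(x)q+Q(x,q),\qquad Q=P+R,\qquad P(x,q)=\sum_{1\le j\le l\le n}c_{jl}(x)\,q_jq_l .\tag{1.2}$$

The conductivity $\gamma\in C^2(\overline\Omega)$ is positive on $\overline\Omega$, and $c_{jl}\in C^1(\overline\Omega;\mathbf R^n)$. The remainder $R$ is of class $C^2$ on $\overline\Omega\times\{|q|\le h\}$ for some $h>0$. It is of higher order, which means that $R$ and $\partial_qR$ vanish at $q=0$ and

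$$|\partial_xR|\le K|q|^3,\qquad|\partial_x\partial_qR|\le K|q|^2,\qquad|\partial_q^2R|\le K|q|.\tag{1.3}$$

The letter $K$ stands for various constants. The variable $q$ may be real or complex. In the complex case, derivatives are taken in $\operatorname{Re}q$ and $\operatorname{Im}q$.

This setting and the three theorems below come from the paper of Kang and Nakamura [7]. The first theorem concerns the forward problem.

**Theorem 1.1** *There are $\epsilon,\delta>0$ with the following property. If $\|f\|_{W^{2-1/p,p}(\partial\Omega)}<\epsilon$, then exactly one solution of (1.1) has $\|u\|_{W^{2,p}(\Omega)}<\delta$, and it satisfies $\|u\|_{W^{2,p}(\Omega)}\le K\|f\|_{W^{2-1/p,p}(\partial\Omega)}$.*

This solution defines the Dirichlet-to-Neumann (DN) map

$$\Lambda_C(f)=\nu\cdot C(x,\nabla u)|_{\partial\Omega}.$$

Let $C^{(1)}$ and $C^{(2)}$ be two functions of the above form, with conductivities $\gamma_1,\gamma_2$ and quadratic parts $P^{(1)},P^{(2)}$. The main theorem is the following.

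**Theorem 1.2** *Let $n\ge3$. If*

$$\Lambda_{C^{(1)}}(f)=\Lambda_{C^{(2)}}(f)\quad\text{for all small real-valued }f\in W^{2-1/p,p}(\partial\Omega),\tag{1.4}$$

*then $\gamma_1=\gamma_2$ and $P^{(1)}=P^{(2)}$.*

In [7] equality is assumed for all small complex-valued $f$, which includes (1.4). With a short additional argument we also obtain the second uniqueness theorem of [7].

**Theorem 1.3** *If the coefficients of $P^{(1)}$ and $P^{(2)}$ are constant, then Theorem 1.2 holds for all $n\ge2$.*

We now describe earlier work. Kang and Nakamura reduce Theorem 1.2 to an integral identity for three solutions of the linear equation, (2.2) below, and insert two complex geometrical optics (CGO) solutions. Their argument has a gap at that point. Formula (3.13) of the arXiv version of [7] is a Fourier integral depending on a null vector $\zeta$. It is shown to vanish only at frequencies $k$ with $k\cdot\zeta=0$, but it is then inverted as though $k$ were arbitrary.

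Cârstea, Nakamura and Vashisth [3] noted that the proof in [7] is insufficient, and treated $P=b(x)|q|^2$ with smooth coefficients. Isotropic nonlinearities are treated in [2]. For general $P$, Cârstea and Feizmohammadi [1] settled the case $\gamma=1$, using Gaussian quasi-modes and three orders of a stationary phase expansion. Lin [8, Theorems 1.1 and 1.2] recently proved a result for smooth Riemannian manifolds and local data, which contains the smooth case of Theorem 1.2. That proof starts from the solution of the linearized anisotropic Calderón problem and analyzes an overdetermined system using harmonic functions with prescribed jets.

Our proof keeps the integral identity and the final linear algebra of [7]. We first choose two CGO solutions whose exponents add up, in the limit, to any *complex* vector $\xi$ with $\xi\cdot\zeta=0$. This freedom is familiar; compare the amplitudes in [2, Section 3] and the complex frequencies in [4]. We then let $\xi$ tend to infinity along a parabola, so that it cancels the growth of a third CGO solution and leaves an arbitrary real frequency $k$ with $k\cdot\zeta\neq 0$. This second step is Lemma 3.1, which we have not seen elsewhere. It replaces the quasi-modes and stationary phase of [1] and the anisotropic theory used in [8]. We also do not need the pointwise CGO estimates or the solutions with independent gradients used in [7].

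Besides standard facts on Sobolev spaces and linear elliptic equations, one result is used without proof. It is the uniqueness theorem for the linear equation, on which [7] also relies:

> **(L)** Let $n\ge2$, and let $\gamma_1,\gamma_2\in C^2(\overline\Omega)$ be positive on $\overline\Omega$. If the DN maps $\Lambda_{\gamma_1},\Lambda_{\gamma_2}:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ of the linear conductivity equations agree, then $\gamma_1=\gamma_2$.

For $n\ge3$ this is due to Sylvester and Uhlmann [11], and to Nachman [9] at this regularity. For $n=2$ it is due to Nachman [10].

Section 2 derives the integral identity. Theorem 1.2 is proved in Section 3 and Theorem 1.3 in Section 4. The Appendix recalls the standard proofs of Theorem 1.1 and of the existence of CGO solutions.

## 2 Expansion of the DN map

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, and the dot product on $\mathbf C^n$ is bilinear. Let $\mathcal S$ be the space of complex-valued solutions $u\in W^{2,p}(\Omega)$ of $\nabla\cdot(\gamma\nabla u)=0$. Their gradients are bounded because $p>n$, and their traces fill $W^{2-1/p,p}(\partial\Omega)$. The expansion of $\Lambda_C$ found in [7] is needed only in weak form, and for this an energy estimate is enough.

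**Lemma 2.1** *Let $u,v\in\mathcal S$ be real-valued and let $f=u|_{\partial\Omega}$. As $t\downarrow0$,*

$$\int_{\partial\Omega}\Lambda_C(tf)\,v\,d\sigma=t\int_\Omega\gamma\nabla u\cdot\nabla v\,dx+t^2\int_\Omega P(x,\nabla u)\cdot\nabla v\,dx+O(t^3).\tag{2.1}$$

*Proof.* Let $u^t$ solve (1.1) with data $tf$. By Theorem 1.1, $\nabla u^t=O(t)$ uniformly in $\Omega$. The function $w=u^t-tu\in H^1_0(\Omega)$ satisfies $\nabla\cdot(\gamma\nabla w)=-\nabla\cdot Q(x,\nabla u^t)$. Testing with $\overline w$ gives $\|\nabla w\|\le K\|Q(x,\nabla u^t)\|=O(t^2)$. Since $P$ is quadratic and $R=O(|q|^3)$,

$$\|Q(x,\nabla u^t)-t^2P(x,\nabla u)\|\le Kt\|\nabla w\|+Kt^3=O(t^3).$$

By the divergence theorem, the left side of (2.1) equals

$$\int_\Omega\big(t\gamma\nabla u+\gamma\nabla w+Q(x,\nabla u^t)\big)\cdot\nabla v\,dx .$$

The middle term integrates to zero because $w\in H_0^1(\Omega)$ and $v\in\mathcal S$. □

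Assume (1.4). The terms of order $t$ in (2.1) give $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, by linearity and density. By (L), $\gamma_1=\gamma_2=:\gamma$.

Let $B=B_x:\mathbf C^n\times\mathbf C^n\to\mathbf C^n$ be the symmetric bilinear map with $B(q,q)=P^{(1)}(x,q)-P^{(2)}(x,q)$. Comparing the terms of order $t^2$ and polarizing in $u$, we obtain

$$\int_\Omega B(\nabla u_1,\nabla u_2)\cdot\nabla u_3\,dx=0\tag{2.2}$$

for real-valued $u_1,u_2,u_3\in\mathcal S$. The identity is trilinear, and $\mathcal S$ is closed under taking real and imaginary parts. Hence (2.2) holds for all $u_1,u_2,u_3\in\mathcal S$; this passage to complex solutions is also used in [2]. It remains to prove that $B=0$.

## 3 Proof of Theorem 1.2

Put $a=\gamma^{-1/2}$, and call $\rho\in\mathbf C^n$ *null* if $\rho\cdot\rho=0$. We use the CGO solutions of [11] in the following form (see the Appendix). There is $M>0$ such that for every null $\rho$ with $|\rho|\ge M$ there exists

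$$u_\rho=e^{\rho\cdot x}a_\rho\in\mathcal S\qquad\text{with}\qquad|\rho|\,\|a_\rho-a\|+\|\nabla a_\rho\|\le M.\tag{3.1}$$

Since $e^{-\rho\cdot x}\nabla u_\rho=a_\rho\rho+\nabla a_\rho$, it follows that

$$\|e^{-\rho\cdot x}\nabla u_\rho-a\rho\|\le M.\tag{3.2}$$

Let $e_1,\dots,e_n$ be the standard basis, and fix one of the vectors

$$\zeta=(e_j\pm ie_l)/\sqrt2,\qquad j<l.\tag{3.3}$$

Then $\zeta$ and $\overline\zeta$ are null and $\zeta\cdot\overline\zeta=1$. Given $\xi\in\mathbf C^n$ with $\xi\cdot\zeta=0$, define for large $s>0$

$$\rho=s\zeta+\xi-\frac{\xi\cdot\xi}{2(s+\xi\cdot\overline\zeta)}\,\overline\zeta,\qquad\rho'=-s\zeta .$$

Both vectors are null. As $s\to\infty$, we have $\rho/s\to\zeta$ and $\rho+\rho'\to\xi$. By (3.2) and the Cauchy–Schwarz inequality,

$$-s^{-2}\,\nabla u_\rho\otimes\nabla u_{\rho'}\longrightarrow\gamma^{-1}e^{\xi\cdot x}\,\zeta\otimes\zeta\quad\text{in }L^1(\Omega).$$

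In (2.2) take $(u_1,u_2,u_3)$ to be $(u_\rho,u_{\rho'},v)$ or $(u_\rho,v,u_{\rho'})$, with $v\in\mathcal S$ fixed. Since $B$ and $\nabla v$ are bounded, we may pass to the limit and get

$$\int_\Omega e^{\xi\cdot x}F\cdot\nabla v\,dx=0\qquad\text{for all }v\in\mathcal S\text{ and all }\xi\in\mathbf C^n\text{ with }\xi\cdot\zeta=0.\tag{3.4}$$

Here $F$ is either of the two vector fields

$$\gamma^{-1}B(\zeta,\zeta),\qquad\gamma^{-1}\big(B(\zeta,e_m)\cdot\zeta\big)_{m=1}^n.\tag{3.5}$$

Everything so far holds for $n\ge2$. The dimension enters through the next lemma, which we prove after finishing the theorem.

**Lemma 3.1** *Let $n\ge3$. If $F\in L^2(\Omega;\mathbf C^n)$ satisfies (3.4), then $F=0$.*

Thus both fields in (3.5) vanish. At each $x\in\Omega$, for every $\zeta$ in (3.3), we therefore have

$$B(\zeta,\zeta)=0,\qquad B(\zeta,\overline\zeta)\cdot\zeta=0 .$$

The first equation reads $B(e_j,e_j)-B(e_l,e_l)\pm2iB(e_j,e_l)=0$. Hence $B(q,q')=(q\cdot q')\,b$ for some vector $b=b(x)$. The second equation now reads $b_j\pm ib_l=0$, so $b=0$. Thus $B=0$, that is, $P^{(1)}=P^{(2)}$. □

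*Proof of Lemma 3.1.* Since $n\ge3$, there is an index $m\ne j,l$. Fix $k\in\mathbf R^n$ with $k\cdot\zeta\ne0$, and put

$$\rho=i(k\cdot\zeta)\Big(\overline\zeta+t\,e_m-\frac{t^2}{2}\,\zeta\Big),\qquad t>0 .$$

Then $\rho$ is null, $|\rho|\to\infty$ as $t\to\infty$, and $\rho\cdot\zeta=ik\cdot\zeta$. For large $t$ we may therefore take $v=u_\rho$ and $\xi=ik-\rho$ in (3.4):

$$\int_\Omega e^{ik\cdot x}F\cdot(a_\rho\rho+\nabla a_\rho)\,dx=0.\tag{3.6}$$

By (3.2), this implies

$$\Big|\,\rho\cdot\int_\Omega e^{ik\cdot x}aF\,dx\,\Big|\le M\|F\| .$$

The quantity between the bars is a polynomial in $t$. It is bounded as $t\to\infty$, so its coefficients of $t$ and $t^2$ vanish:

$$\int_\Omega e^{ik\cdot x}a\,F\cdot e_m\,dx=\int_\Omega e^{ik\cdot x}a\,F\cdot\zeta\,dx=0 .$$

This holds for almost every $k\in\mathbf R^n$ and every $m\ne j,l$. Hence $F\cdot\zeta=0$ and $F\cdot e_m=0$ for all such $m$. Expanding $F$ in the basis formed by $\zeta$, $\overline\zeta$ and these $e_m$, we find that $F=\phi\,\zeta$ with $\phi\in L^2(\Omega)$.

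Define a bounded linear functional on $H^1(\Omega)$ by

$$\ell(w)=\int_\Omega\phi\,\zeta\cdot\nabla w\,dx .$$

Because $\rho\cdot\zeta=ik\cdot\zeta$, equation (3.6) says exactly that $\ell(e^{ik\cdot x}a_\rho)=0$. By (3.1), $a_\rho\to a$ weakly in $H^1(\Omega)$. Thus $\ell(e^{ik\cdot x}a)=0$, and by continuity this holds for every $k\in\mathbf R^n$.

The functions $e^{ik\cdot x}$ span a dense subspace of $H^1(\Omega)$, as one sees by extending a function with compact support to a cube and taking its Fourier series. Multiplication by $a$ is an isomorphism of $H^1(\Omega)$, so $\ell=0$. In particular,

$$0=\ell(e^{ik\cdot x})=i(k\cdot\zeta)\int_\Omega e^{ik\cdot x}\phi\,dx\qquad\text{for all }k\in\mathbf R^n,$$

and hence $\phi=0$. □

## 4 Proof of Theorem 1.3

Only the case $n=2$ remains. The fields (3.5) now have the form $\gamma^{-1}F_0$ with a constant vector $F_0\in\mathbf C^2$. It suffices to deduce $F_0=0$ from (3.4), since the linear algebra of Section 3 then applies unchanged.

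Take $\xi=\lambda\zeta$ and $v=u_{-\lambda\zeta}$ in (3.4), divide by $\lambda$, and let $\lambda\to+\infty$. By (3.2) we get $(F_0\cdot\zeta)\int_\Omega a^3\,dx=0$. So $F_0\cdot\zeta=0$, and as $n=2$, $F_0$ is a multiple of $\zeta$.

Suppose that $F_0\ne0$. By (3.4), the field $G=\gamma^{-1}e^{\lambda\zeta\cdot x}\zeta$ then satisfies $\int_\Omega G\cdot\nabla v\,dx=0$ for all $v\in\mathcal S$ and $\lambda>0$. Let $w\in H^2(\Omega)\cap H^1_0(\Omega)$ solve

$$\nabla\cdot(\gamma\nabla w)=\nabla\cdot G=e^{\lambda\zeta\cdot x}\,\zeta\cdot\nabla(\gamma^{-1}).$$

For every $v\in\mathcal S$,

$$0=\int_\Omega(G-\gamma\nabla w)\cdot\nabla v\,dx=\int_{\partial\Omega}(\nu\cdot G-\gamma\,\partial_\nu w)\,v\,d\sigma ,$$

so $\nu\cdot G=\gamma\,\partial_\nu w$ on $\partial\Omega$. Put $E=|e^{\lambda\zeta\cdot x}|^2=e^{\sqrt2\lambda x_1}$, and note that $|\nu\cdot\zeta|^2=1/2$. The trace theorem, the elliptic $H^2$ estimate and the divergence theorem give, in turn,

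$$\int_{\partial\Omega}E\,d\sigma\le K\|w\|_{H^2(\Omega)}^2\le K'\int_\Omega E\,dx=\frac{K'}{\sqrt2\,\lambda}\int_{\partial\Omega}E\,\nu_1\,d\sigma ,$$

with $K,K'$ independent of $\lambda$. This is impossible for large $\lambda$. □

## 5 Appendix: Proofs of Theorem 1.1 and (3.1)

*Proof of Theorem 1.1.* As in [7], we use a contraction. Let $z,z'$ be vector fields of $W^{1,p}$ norm at most $\delta$, with $\delta$ so small that $|z|,|z'|<h$. Then

$$Q(x,z)-Q(x,z')=N\,(z-z'),\qquad N=\int_0^1\partial_qQ\big(x,z'+\theta(z-z')\big)\,d\theta .$$

By (1.2) and (1.3), $|\partial_qQ|+|\partial_x\partial_qQ|\le K|q|$ and $|\partial_q^2Q|\le K$. The chain rule therefore gives $\|N\|_{W^{1,p}}\le K\delta$. Since $W^{1,p}(\Omega)$ is an algebra,

$$\|Q(x,z)-Q(x,z')\|_{W^{1,p}}\le K\delta\,\|z-z'\|_{W^{1,p}}.$$

For $\|u\|_{W^{2,p}}\le\delta$, let $\Phi(u)$ be the solution $U$ of

$$\nabla\cdot(\gamma\nabla U)=-\nabla\cdot Q(x,\nabla u),\qquad U|_{\partial\Omega}=f .$$

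By the linear $W^{2,p}$ theory [5, Theorem 9.15 and Lemma 9.17], $\Phi$ has Lipschitz constant at most $K\delta$, and $\|\Phi(0)\|_{W^{2,p}}\le K\|f\|_{W^{2-1/p,p}}$. Choose $\delta$ with $K\delta\le1/2$, and then $\epsilon$ with $K\epsilon\le\delta/2$. Now $\Phi$ is a contraction of the closed ball of radius $\delta$ into itself. Its unique fixed point has norm at most $2\|\Phi(0)\|_{W^{2,p}}<\delta$. □

*Proof of (3.1).* This is Hähner's argument [6]. Extend $\gamma$ to a positive $C^2$ function on $\mathbf R^n$ and put $V=\gamma^{-1/2}\Delta\gamma^{1/2}$. The function $e^{\rho\cdot x}a(1+r)$ solves the conductivity equation if

$$(\Delta+2\rho\cdot\nabla)r=V(1+r).$$

Choose orthonormal coordinates in which $\rho=\tau(e_1+ie_2)$, and assume $\tau\ge1$. Fix $L$ with $|x|<\pi L$ on $\overline\Omega$, and let $D=(-\pi L,\pi L)^n$. The functions $e^{i\mu\cdot x}$, $\mu\in L^{-1}(\mathbf Z^n+e_1/2)$, form an orthogonal basis of $L^2(D)$. The operator $\Delta+2\rho\cdot\nabla$ multiplies them by

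$$d(\mu)=-|\mu|^2-2\tau\mu_2+2i\tau\mu_1 .$$

We always have $|\operatorname{Im}d(\mu)|\ge\tau/L$, and $|\operatorname{Re}d(\mu)|\ge|\mu|^2/2$ when $|\mu|\ge4\tau$. Hence $\tau+|\mu|\le K|d(\mu)|$. Division by $d(\mu)$ thus defines a right inverse $T$ with

$$\tau\|Tg\|_{L^2(D)}+\|\nabla Tg\|_{L^2(D)}\le K\|g\|_{L^2(D)} .$$

For large $\tau$, a Neumann series solves $r=T(V+Vr)$, and $\tau\|r\|+\|\nabla r\|\le K$ uniformly in $\rho$. Put $a_\rho=a(1+r)$. Interior regularity in $D$ gives $e^{\rho\cdot x}a_\rho\in W^{2,p}(\Omega)$, and (3.1) follows. □

## References

[1] C. I. Cârstea and A. Feizmohammadi, An inverse boundary value problem for certain anisotropic quasilinear elliptic equations, *J. Differential Equations* 284 (2021), 318–349; arXiv:2008.04517.

[2] C. I. Cârstea, A. Feizmohammadi, Y. Kian, K. Krupchyk and G. Uhlmann, The Calderón inverse problem for isotropic quasilinear conductivities, *Adv. Math.* 391 (2021), 107956; arXiv:2103.05917.

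[3] C. I. Cârstea, G. Nakamura and M. Vashisth, Reconstruction for the coefficients of a quasilinear elliptic partial differential equation, *Appl. Math. Lett.* 98 (2019), 121–127.

[4] A. Feizmohammadi and K. Krupchyk, Complex geometric optics and the local Calderón problem, arXiv:2612.48908.

[5] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[6] P. Hähner, A periodic Faddeev-type solution operator, *J. Differential Equations* 128 (1996), 300–308.

[7] H. Kang and G. Nakamura, Identification of nonlinearity in a conductivity equation via the Dirichlet-to-Neumann map, *Inverse Problems* 18 (2002), 1079–1088; arXiv:math-ph/0201022.

[8] Y.-H. Lin, The anisotropic Calderón problem for quasilinear elliptic equations with local data, arXiv:2612.50962.

[9] A. I. Nachman, Reconstructions from boundary measurements, *Ann. of Math.* 128 (1988), 531–576.

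[10] A. I. Nachman, Global uniqueness for a two-dimensional inverse boundary value problem, *Ann. of Math.* 143 (1996), 71–96.

[11] J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, *Ann. of Math.* 125 (1987), 153–169.
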